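# Convergence in law of the extremes of a branching random walk on matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a branching random walk whose steps are invertible or non negative random matrices. Under irreducibility and moment conditions, the largest logarithmic norm in generation $n$, centred by $\gamma n-\frac{3}{2\alpha}\ln n$, converges in law to a randomly shifted Gumbel variable. The same holds for coefficients and spectral radii. The rescaled matrices themselves converge to a point process of rank one matrices.

## 1. Introduction and main results

### 1.1 Historical context

The extremes of a branching random walk on the real line are well understood. The logarithmic correction with coefficient $3/2$, found by Bramson [5] for branching Brownian motion, was established for branching random walks in [1] and [16]. Aïdékon [2] proved that the centred extremal position converges in law (see also [6]), and Madaule [19] obtained the limit of the extremal point process. As in the theorem of Lalley and Sellke [17], the limit involves a random shift given by the derivative martingale. Convergence is also known for branching Brownian motion in a periodic environment [18].

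When the steps are matrices, the position of a particle is the logarithm of the norm of a non commutative product, and its increments depend on a direction. This model underlies multidimensional Mandelbrot cascades [7]. Grama, Mentemeier and Xiao [9] showed that, on the general linear group, the maximal position is $\gamma n-(\frac3{2\alpha}+o(1))\ln n$ in probability, with analogues for coefficients, norms and spectral radii. For non negative matrices, they obtained the convergence of the derivative martingale and the Seneta–Heyde scaling [10]. To our knowledge, the analogues of the theorems of Aïdékon and Madaule have remained open. The scalar proofs use exact asymptotics for conditioned walks, whose matrix counterparts are delicate even without a change of measure [11].

We prove both analogues here. We start from the method used by Peigné and Pham [21] for weakly subcritical multitype branching processes. They tilt the law of the matrices so that the logarithmic norm is centred, and bound a survival probability through the minimum of this walk. They reach the order $n^{-3/2}$ by splitting the time interval, and they decouple the pieces by comparing $|gx|$ with $\|g\|$. We apply this scheme to the probability that some particle exceeds a given level. We then show that the resulting rough bound implies an exact equivalent, without any conditioned local limit theorem.

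The passage from the diffusive scale to the front follows an idea used for the Fisher–KPP equation in [20], and transforms in the time variable are used for that equation in [3]. The final argument is the multiplicative martingale method of [17] and [4].

### 1.2 Notations and assumptions

Let $d\ge2$. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. Two settings are treated together.

- **Case (I).** $\mathcal S=GL_d(\mathbb R)$, $\mathcal M$ is the set of all $d\times d$ matrices and $\mathcal C=\mathbb R^d$. Opposite vectors, and opposite matrices, are identified.
- **Case (P).** $\mathcal M$ is the set of non negative matrices, $\mathcal S$ consists of those with no zero row or column, and $\mathcal C=[0,\infty)^d$.

Let $\mathbb X$ be the set of unit vectors of $\mathcal C$. For $g\in\mathcal S$, put $\Delta(g)=\max\big(\|g\|,\,1/\min_{x\in\mathbb X}|gx|\big)$.

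Let $(g_1,\dots,g_\nu)$ be a random finite family of elements of $\mathcal S$, with arbitrary dependence between its members. Starting from one ancestor $\varnothing$, each particle $u$ reproduces according to an independent copy $(g_{u1},\dots,g_{u\nu_u})$ of this family. We set $G_\varnothing=\mathrm{Id}$ and $G_{ui}=g_{ui}G_u$. The generation of $u$ is denoted by $|u|$.

**P1** *Supercriticality:* $1<\mathbb E\nu<\infty$. We set $\mu=\mathbb E[\sum_i\delta_{g_i}]/\mathbb E\nu$.

**P2** *Irreducibility.* In case (I), no finite union of non zero proper subspaces is invariant under $\operatorname{supp}\mu$, and some product of elements of $\operatorname{supp}\mu$ has a simple eigenvalue which is strictly dominant in modulus. In case (P), some such product has only positive entries.

**P3** *Non lattice assumption, in case (P) only.* There are no $b\in\mathbb R$ and $t>0$ such that, for every $n$, all positive products of $n$ elements of $\operatorname{supp}\mu$ have the logarithm of their spectral radius in $nb+t\mathbb Z$.

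**P4** *Moments.* For some $\alpha>0$ and $\delta\in(0,1]$, the variable $W=\sum_i\|g_i\|^\alpha\Delta(g_i)^\delta$ satisfies $\mathbb E W^{1+\delta}<\infty$.

Under these hypotheses, the function
$$\Lambda(z)=\lim_{n\to\infty}\frac1n\ln\mathbb E\sum_{|u|=n}\|G_u\|^z$$
is analytic near $\alpha$. There is also a continuous function $h$ on $\mathcal C$, positive outside $0$ and homogeneous of degree $\alpha$, such that $\mathbb E\sum_ih(g_iv)=e^{\Lambda(\alpha)}h(v)$ (see Proposition 2.1). The last hypothesis allows the usual reduction to the boundary case.

**P5** *Critical exponent:* $\alpha\Lambda'(\alpha)=\Lambda(\alpha)$.

We set
$$\gamma=\Lambda'(\alpha),\qquad m_n=\gamma n-\frac3{2\alpha}\ln(n+1),\qquad H(v)=h(v)\ln(|v|^{-\alpha}).$$
Choose measurably $y_u\in\mathbb X$ with $|G_uy_u|=\|G_u\|$, and define
$$D_n(v)=\sum_{|u|=n}H(e^{-\gamma n}G_uv),\qquad \mathcal D_n=\sum_{|u|=n}H(e^{-\gamma n}G_uy_u)\,\delta_{y_u}.$$

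**Notation.** We write $A\preceq B$, or $A=O(B)$, when $|A|\le KB$ for a constant $K$. A *test function* on $\mathcal M$ or $\mathcal C$ is a continuous function with values in $[0,1]$ which vanishes on a ball of some radius $\varrho>0$ around $0$.

### 1.3 Main statements

**Theorem 1.1.** *Assume P1–P5 and let $v,w\in\mathcal C\setminus\{0\}$.*

1. *Almost surely, $\mathcal D_n$ converges weakly to a finite measure $\mathcal D$ on $\mathbb X$, and $D_n(v)$ converges to $D(v)=\int|\langle y,v\rangle|^\alpha\mathcal D(dy)$. Moreover $D(v)>0$ almost surely on the event of survival.*
2. *There exist a constant $\mathbf c>0$ and a positive function $c$ on $\mathcal C\setminus\{0\}$, depending only on the model, such that for every $t\in\mathbb R$,*
$$\lim_{n\to\infty}\mathbb P\Big(\max_{|u|=n}\ln N(G_u)\le m_n+t\Big)=\mathbb E\exp\big(-e^{-\alpha t}Z_N\big)$$
*in each of the following cases.*

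| $N(g)$ | $Z_N$ |
|---|---|
| $\lvert gv\rvert$ | $\mathbf c\,D(v)$ |
| $\lvert\langle w,gv\rangle\rvert$ | $c(w)D(v)$ |
| $\lVert g\rVert$ | $\mathbf c\,\mathcal D(\mathbb X)$ |
| spectral radius of $g$ | $\int c(y)\mathcal D(dy)$ |

*Each $Z_N$ is almost surely finite, and positive on survival.*

This result follows from a description of all the extremal matrices. For a test function $F$ on $\mathcal M$ and $y\in\mathbb X$, put $F_y(v)=F(vy^{\mathsf T})$.

**Theorem 1.2.** *Assume P1–P5. There is a finite functional $C\ge0$ on the test functions on $\mathcal C$, satisfying $C(f(t\,\cdot))=t^\alpha C(f)$ for $t>0$, such that for every test function $F$ on $\mathcal M$,*
$$\lim_{n\to\infty}\mathbb E\prod_{|u|=n}\big(1-F(e^{-m_n}G_u)\big)=\mathbb E\exp\Big(-\int C(F_y)\,\mathcal D(dy)\Big).\tag{1.1}$$
*The point processes $\sum_{|u|=n}\delta_{e^{-m_n}G_u}$ converge in law for the vague topology on $\mathcal M\setminus\{0\}$. Their limit is carried by the matrices of rank one.*

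For steps in $SL_2(\mathbb R)$, the quantity $2\ln\|G_u\|$ is a displacement in the hyperbolic plane. Theorem 1.1 thus also gives the limit law of the maximal displacement there, without any isotropy assumption.

## 2. On products of random matrices

We replace each $g_i$ by $e^{-\gamma}g_i$, which preserves the hypotheses. From now on $\gamma=\Lambda(\alpha)=\Lambda'(\alpha)=0$.

### 2.1 Exponential change of measure

We use the following known result. See [13, Theorem A] for case (I), and [7], [8] for case (P). Hypothesis P3 implies the non arithmeticity required in [8], as one sees by evaluating the cocycle at Perron vectors.

**Proposition 2.1.** *For $\operatorname{Re}z$ close to $\alpha$, the operators*
$$L_z\varphi(x)=\mathbb E\sum_i|g_ix|^z\varphi(g_ix/|g_ix|)$$
*form a holomorphic family on the Hölder functions on $\mathbb X$ of a sufficiently small exponent. The operator $L_\alpha$ has the simple eigenvalue $e^{\Lambda(\alpha)}=1$, with a positive eigenfunction, and the rest of its spectrum lies in a smaller disc. For real $t\ne0$, the spectral radius of $L_{\alpha+it}$ is less than $1$. Finally, $\Lambda$ is analytic near $\alpha$ and $\sigma^2:=\alpha^2\Lambda''(\alpha)>0$.*

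The function $h$ is the homogeneous extension of this eigenfunction. For $v\ne0$, define the law $\mathbb P_v$ of a sequence of matrices $(M_k)_{k\ge1}$ by
$$\mathbb E_v\varphi(M_1,\dots,M_n)=\frac1{h(v)}\mathbb E\sum_{|u|=n}h(G_uv)\varphi(g_{u_1},\dots,g_{u_n}),$$
where $u_k$ is the ancestor of $u$ in generation $k$. Then $V_n=M_n\cdots M_1v$ is a Markov chain with kernel
$$P\varphi(v)=\frac1{h(v)}\mathbb E\sum_i(h\varphi)(g_iv).$$

Put $s(v)=-\alpha\ln|v|$. We identify $v$ with $(v/|v|,s(v))\in\mathbb X\times\mathbb R$ and write $V_n=(X_n,S_n)$. The kernel $P$ commutes with translations of the second coordinate. The chain $(X_n)$ has a unique invariant probability $\pi$, and the measure $\mathbf m(dx,da)=\pi(dx)\,da$ is invariant under $P$. We write $\mathbb P_\pi=\int\mathbb P_x\,\pi(dx)$. By P4,
$$\sup_v\mathbb E_ve^{\delta|S_1-S_0|/\alpha}<\infty.\tag{2.1}$$

By analytic perturbation, for small real $\theta$ there are positive continuous functions $r_\theta$, analytic in $\theta$ and with $r_0=1$, such that
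$$e^{-\theta S_n-n\Lambda(\alpha+\alpha\theta)}\,r_\theta(X_n)\quad\text{is a martingale.}\tag{2.2}$$
Differentiating twice at $\theta=0$ gives bounded functions $\chi_1,\chi_2$ such that
$$S_n+\chi_1(X_n)\quad\text{and}\quad(S_n+\chi_1(X_n))^2+\chi_2(X_n)-\sigma^2n\tag{2.3}$$
are martingales. In particular, by Doob's inequality,
$$\mathbb E_v\max_{k\le n}(S_k-S_0)^2\preceq n.\tag{2.4}$$

Let $\Gamma_n$ be the centred Gaussian density of variance $\sigma^2n$. The spectral properties in Proposition 2.1 give the classical local limit theorem [12], [15]: for $\varphi$ continuous with compact support in $\mathbb X\times\mathbb R$,
$$\sup_v\sqrt n\,\big|P^n\varphi(v)-\Gamma_n(s(v))\,\mathbf m(\varphi)\big|\longrightarrow0.\tag{2.5}$$
Hence, uniformly in $v$ and $a$,
$$\mathbb P_v(S_n\in[a,a+1])\preceq(n+1)^{-1/2}.\tag{2.6}$$
Moreover, if $\mathcal H$ is a bounded and uniformly equicontinuous family of functions on $\mathbb X\times\mathbb R$, then
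$$\sup_{\varphi\in\mathcal H}\sup_v\Big|P^n\varphi(v)-\int\varphi(x,a)\Gamma_n(a-s(v))\,\mathbf m(dx,da)\Big|\longrightarrow0.\tag{2.7}$$
Indeed, cut $\varphi$ with a partition of unity formed by the integer translates of a tent function of $a$. Once translated to the origin, the pieces form a relatively compact family, on which (2.5) is uniform by (2.6). The pieces within distance $K\sqrt n$ of $s(v)$ give a total error $K\,o(1)$. The others contribute $O(K^{-2})$ by (2.4). Let $n$, then $K$, tend to infinity.

Let $\varsigma(g)$ be the second singular value of $g$. The last fact we quote is the contraction property
$$\varsigma(M_n\cdots M_1)/\|M_n\cdots M_1\|\longrightarrow0\qquad\mathbb P_\pi\text{-a.s.}\tag{2.8}$$
See [13, Section 3] in case (I). In case (P) it follows from [14, Theorem 1], applied to the stationary ergodic sequence $(M_k)$.

The first part of the next lemma replaces the pointwise comparison of $|gx|$ and $\|g\|$ used in [21].

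**Lemma 2.2.**

1. *There is $c_0>0$ such that $\pi\{x:|gx|\ge c_0\|g\|\}\ge c_0$ for all $g\in\mathcal M$.*
2. *There is $\beta\in(0,\alpha)$ such that $\sum_{|u|=n}\varsigma(G_u)^\beta\to0$ almost surely.*

*Proof.* The support of $\pi$ is invariant under $\operatorname{supp}\mu$. It therefore spans $\mathbb R^d$ in case (I), and contains a positive vector in case (P). Thus $\int|gx|\pi(dx)>0$ for all $g\in\mathcal M\setminus\{0\}$. By compactness, this integral is at least $2c_0\|g\|$ for some $c_0>0$, which gives 1.

Put $a_n(\beta)=\mathbb E\sum_{|u|=n}(\|G_u\|\varsigma(G_u))^{\beta/2}$. This sequence is submultiplicative, because $\|g\|\varsigma(g)=\|\wedge^2g\|$. By part 1 and (2.8),
$$a_n(\alpha)\preceq\mathbb E_\pi\Big[\big(\varsigma(M_n\cdots M_1)/\|M_n\cdots M_1\|\big)^{\alpha/2}\Big]\longrightarrow0.$$
By dominated convergence, $a_{n_0}(\beta)<1$ for some $n_0$ and some $\beta\in(0,\alpha)$. Hence $\sum_na_n(\beta)<\infty$, and 2 follows. $\square$

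### 2.2 Fluctuations of the centred walk

Let $\tau_b=\inf\{n\ge0:S_n<b\}$ and $\tau=\tau_0$. We call $k\ge0$ a *record* if $S_k<S_j$ for all $j<k$.

**Lemma 2.3.** *The following estimates are uniform in $b\ge0$ and in $v$ with $a=s(v)\ge0$.*

1. *$\tau$ is finite almost surely, and $\mathbb E_v\#\{k<\tau:S_k\le b\}\preceq(1+b)^2$.*
2. *$\mathbb P_v(S_\tau<-b)\preceq e^{-\delta b/\alpha}$. The same bound holds for the overshoot at the first passage above any level $\ge a$.*
3. *If $b\ge\max(a,1)$ and $\zeta$ is the exit time from $[0,b]$, then $\mathbb P_v(S_\zeta>b)=(a+O(1))/b$ and $\mathbb E_v\zeta\preceq(1+a)b$.*
4. *$\mathbb P_v(\tau>n)\preceq(1+a)/\sqrt{n+1}$.*
5. *The expected number of records in $[0,n]$ is $O(\sqrt{n+1})$.*

*Proof.* 1. By (2.7), there is $K$ such that, from any starting point with $S_0\le b$, the walk is negative at time $n_b=\lceil K(1+b)^2\rceil$ with probability at least $1/3$. Thus $\mathbb P_v(\tau<\infty)\ge1/3$ for every $v$, and Lévy's zero-one law gives $\tau<\infty$. Now consider successive visits to $[0,b]$ separated by at least $n_b$ steps. On average, at most three of them occur before $\tau$. The expectation in 1 is therefore at most $3n_b$.

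2. Decompose according to the position before the last jump. By 1 and (2.1), the probability is $O\big(\sum_{j\ge0}(2+j)^2e^{-\delta(j+b)/\alpha}\big)$. The arguments for 1 and 2 also apply to $-S$.

3. By 2, the distance from $S_\zeta$ to $[0,b]$ has a bounded second moment. Optional stopping in (2.3) gives $a=b\,\mathbb P_v(S_\zeta>b)+O(1)$, and then $\mathbb E_v\zeta\preceq1+b^2\,\mathbb P_v(S_\zeta>b)$.

4. We may assume $a\le b:=\sqrt{n+1}$. Apply 3 and the inclusion $\{\tau>n\}\subset\{S_\zeta>b\}\cup\{\zeta>n\}$.

5. We may assume $S_0=0$. The records with values in $(-j-1,-j]$ occur after the walk enters $(-\infty,-j]$ and before $\tau_{-j-1}$. By 1 and the Markov property, their expected number up to time $n$ is $O\big(\mathbb P_v(\min_{k\le n}S_k\le-j)\big)$. Sum over $j\ge0$ and use (2.4). $\square$

## 3. Proof of the main theorems

### 3.1 Expression of the generating functional

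For a Borel function $F:\mathcal M\to[0,1]$, put $TF(g)=1-\mathbb E\prod_i(1-F(g_ig))$. By the branching property,
$$T^nF(g)=1-\mathbb E\prod_{|u|=n}(1-F(G_ug)).$$
This is the probability that at least one particle of generation $n$ is selected, when each $u$ is selected independently with probability $F(G_ug)$. We use the same notation for functions on $\mathcal C$.

Let $f:\mathcal C\to[0,1]$ be a Borel function vanishing near $0$, and set
$$\psi_n=T^nf/h,\qquad\kappa_n=P\psi_n-\psi_{n+1}.$$
With $Y=\sum_iT^nf(g_iv)$, we have $\mathbb E[1-e^{-Y}]\le T^{n+1}f(v)\le\mathbb EY$. Since $Y-1+e^{-Y}\le Y^{1+\delta}$,
$$0\le\kappa_n(v)\le\mathbb E[Y^{1+\delta}]/h(v).\tag{3.1}$$
In particular $\psi_n\le\sup\psi_0<\infty$. For any stopping time $\zeta\le n$, optional stopping gives
$$\psi_n(v)=\mathbb E_v[\psi_{n-\zeta}(V_\zeta)]-\mathbb E_v\sum_{k<\zeta}\kappa_{n-k-1}(V_k).\tag{3.2}$$
Finally, since $T^nf\le1$,
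$$\psi_n(v)\preceq e^{s(v)}.\tag{3.3}$$

### 3.2 A rough estimate of order $n^{-3/2}$

Set
$$R_n=(n+1)^{3/(2\alpha)},\qquad\ell_n=\tfrac32\ln(n+1),\qquad\omega(t)=t^\alpha\big(1+\ln^+(1/t)\big),$$
with $\omega(0)=0$. Thus $R_n=e^{-m_n}$, $s(R_nv)=s(v)-\ell_n$ and $\omega(tt')\le\omega(t)\omega(t')$.

Mark the particles of generation $n$ independently with probability $\varepsilon\in(0,1]$. Let $p_n^\varepsilon(t)$ be the probability that some marked particle satisfies $t\|G_u\|\ge1$.

**Proposition 3.1.** *Uniformly in $n\ge0$, $t>0$ and $\varepsilon\in(0,1]$,*
$$p_n^\varepsilon(t)\preceq\frac{\sqrt\varepsilon\,t^\alpha}{n+1},\qquad p_n^\varepsilon(R_nt)\preceq\sqrt\varepsilon\,\omega(t).$$

*Proof.* Take $f(v)=\varepsilon\mathbf 1_{\{|v|\ge1\}}$. Applying Lemma 2.2 to a marked matrix of maximal norm, we get
$$T^nf(v)\le p_n^\varepsilon(|v|),\qquad c_0\,p_n^\varepsilon(t)\le\int T^nf(tx/c_0)\,\pi(dx).\tag{3.4}$$
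Each of the three steps below provides a factor $n^{-1/2}$.

**First step: the total mass.** The sequence $A_n=\mathbf m(\psi_n)$ is non increasing, because $\mathbf m$ is invariant. Put $b_k=\ln(1/\varepsilon)+2\ln(k+1)$. In (3.2), stop at the first record $j\le n$ with $S_j\le-b_{n-j}$, or at time $n$ if there is none.

Suppose that there is none and that $\psi_0(V_n)\neq0$. Then $S_n\le0$, and the last record $j\le n$ satisfies $S_j>-b_{n-j}$. Hence the event $B_{j,n-j}$ occurs, where
$$B_{j,k}=\Big\{\min_{j\le i\le j+k}S_i\ge S_j,\quad S_{j+k}-S_j\le b_k\Big\}.$$
Using (3.3), we obtain
$$\psi_n(v)\preceq\sum_{j\le n}\mathbb E_v\Big[\mathbf 1_{\{j\text{ record}\}}\Big(e^{S_j}\mathbf 1_{\{S_j\le-b_{n-j}\}}+\varepsilon e^{S_n}\mathbf 1_{\{S_n\le0\}}\mathbf 1_{B_{j,n-j}}\Big)\Big].$$
Records and the events $B_{j,k}$ do not depend on $s(v)$. Integration against $\mathbf m$ therefore gives
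$$A_n\preceq\sum_{j\le n}\Big(e^{-b_{n-j}}\,\mathbb P_\pi(j\text{ record})+\varepsilon\,\mathbb P_\pi(j\text{ record},\,B_{j,n-j})\Big).$$
We sum these inequalities and apply the Markov property at time $j$. By Lemma 2.3(5),
$$(n+1)A_n\le\sum_{i\le n}A_i\preceq\varepsilon\sqrt{n+1}\,\Big(1+\sup_{x\in\mathbb X}\sum_{k\ge1}\mathbb P_x(\tau>k,\ S_k\le b_k)\Big).$$
By the Markov property at time $2^i$ and parts 1 and 4 of Lemma 2.3, the indices $2^i\le k<2^{i+1}$ contribute $O\big(2^{-i/2}(1+i+\ln(1/\varepsilon))^2\big)$ to the last sum. Hence
$$A_n\preceq\varepsilon^{2/3}(n+1)^{-1/2}.$$

**Second step: the supremum.** Let $q_j(a)=e^ap_j^\varepsilon(e^{-a/\alpha})$. By (3.4), $\psi_j(v)\preceq q_j(s(v))$ and $\int q_j\preceq A_j$. Since $p_j^\varepsilon$ is monotone, $\sup_{[i,i+1]}q_j\le e^2\inf_{[i-1,i]}q_j$. Taking $j=\lfloor n/2\rfloor$ and using (2.6), we get
$$\psi_n\le P^{n-j}\psi_j\preceq\frac{A_j}{\sqrt{n+1}}\preceq\frac{\varepsilon^{2/3}}{n+1}.$$

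**Last step: the barrier.** In (3.2), stop at time $\lfloor n/2\rfloor$ or at the first passage below $-\ell_n-\ln(1/\varepsilon)$, whichever comes first. By (3.3), the second step and Lemma 2.3(4),
$$\psi_n(v)\preceq\varepsilon e^{-\ell_n}+\frac{\varepsilon^{2/3}}{n+1}\cdot\frac{1+(s(v)+\ell_n)^++\ln(1/\varepsilon)}{\sqrt{n+1}}\preceq\sqrt\varepsilon\,\frac{1+(s(v)+\ell_n)^+}{(n+1)^{3/2}}.$$
Both assertions now follow from (3.4). $\square$

The dependence on $\varepsilon$ yields the regularity needed in the sequel.

**Corollary 3.2.** *Let $F$ be a test function on $\mathcal M$ and let $\varepsilon>0$. There is $K_\varepsilon$ such that, for all $n$, all $t>0$ and all $g,g'$ of norm at most $t$,*
$$(n+1)\,|T^nF(g)-T^nF(g')|\le\varepsilon t^\alpha+K_\varepsilon\|g-g'\|^\alpha,\tag{3.5}$$
$$|T^nF(R_ng)-T^nF(R_ng')|\le\varepsilon\,\omega(t)+K_\varepsilon\,\omega(\|g-g'\|).\tag{3.6}$$
*The same holds for test functions on $\mathcal C$.*

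*Proof.* Given $\varepsilon'\in(0,1)$, choose $\eta>0$ such that $|F(A)-F(B)|\le\varepsilon'$ whenever $\|A\|,\|B\|\le1/\varepsilon'$ and $\|A-B\|\le\eta$. Perform the two selections with the same uniform variables.

Unless some particle satisfies $\varepsilon't\|G_u\|\ge1$ or $\|g-g'\|\|G_u\|\ge\eta$, the selections disagree at $u$ with conditional probability at most $\varepsilon'\mathbf 1_{\{t\|G_u\|\ge\varrho\}}$, independently for different $u$. Thus
$$|T^nF(g)-T^nF(g')|\le p_n^{\varepsilon'}(t/\varrho)+p_n^1(\varepsilon't)+p_n^1(\|g-g'\|/\eta).$$
Apply Proposition 3.1 and take $\varepsilon'$ small. $\square$

### 3.3 From the rough estimate to an equivalent

**Proposition 3.3.** *For each test function $f$ on $\mathcal C$, there is $C(f)\in[0,\infty)$ such that, for $0<|v|\le1$,*
$$\limsup_{n\to\infty}\big|T^nf(R_nv)-C(f)H(v)\big|\preceq|v|^\alpha.$$
*The implied constant depends on $f$ only through $\varrho$. If $\mathbf m\{f>0\}>0$, then $C(f)>0$.*

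*Proof.* In this proof, the constants in $\preceq$ and $O(\cdot)$ depend on $f$ only through $\varrho$. Since $T^nf(v)\le p^1_n(|v|/\varrho)$, Proposition 3.1 gives, with $z=s(v)+\ell_n$,
$$\psi_n(v)\preceq\frac1{n+1},\qquad\psi_n(v)\preceq\frac{1+z^+}{(n+1)^{3/2}}.\tag{3.7}$$
It also shows that the variable $Y$ in (3.1) satisfies $Y\preceq W|v|^\alpha/(n+1)$ and $Y\preceq W\omega(|v|/R_n)$. By P4,
$$\kappa_n(v)\preceq\frac{e^{-\delta s(v)}}{(n+1)^{1+\delta}},\qquad\kappa_n(v)\preceq\frac{(1+z^+)^2e^{-\delta z}}{(n+1)^{3/2}}.\tag{3.8}$$
By (3.5) and (3.7), the family $\{(n+1)\psi_n\}_{n\ge0}$ is bounded and uniformly equicontinuous on $\mathbb X\times\mathbb R$.

**First step: regularity on the diffusive scale.** We claim that, for each $\xi>0$,
$$\lim_{\eta\to0}\ \limsup_{n\to\infty}\ \sup\ n\,|\psi_n(v)-\psi_{n'}(v')|=0,\tag{3.9}$$
where the supremum is over $s(v)\ge\xi\sqrt n$, $|s(v')-s(v)|\le\eta\sqrt n$ and $n\le n'\le(1+\eta)n$.

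Fix $\varepsilon\in(0,1/2)$ and $\eta<\min(\varepsilon,\xi/2)$, and let $j=\lfloor(1-\varepsilon)n\rfloor$. Apply (3.2) to $\psi_{n'}(v')$ with $\zeta=\min(n'-j,\tau_{\xi\sqrt n/4})$. The sum in (3.2) is $o(1/n)$ by (3.8). Moreover $\mathbb P_{v'}(\zeta<n'-j)\preceq\varepsilon/\xi^2$ by (2.4), and $\psi_i\preceq1/n$ for $i\ge j$. Consequently, by (2.7),
$$\begin{aligned}n\psi_{n'}(v')&=nP^{n'-j}\psi_j(v')+O(\varepsilon/\xi^2)+o(1)\\&=\int n\psi_j(x,a)\,\Gamma_{n'-j}(a-s(v'))\,\mathbf m(dx,da)+O(\varepsilon/\xi^2)+o(1).\end{aligned}$$
The same formula holds for $(n,v)$. The two Gaussian densities are at $L^1$ distance $O(\eta/\varepsilon)$. Letting $n\to\infty$, then $\eta\to0$, then $\varepsilon\to0$ proves (3.9).

**Second step: summation over time.** For $\lambda\ge0$, put $U_\lambda=\sum_ne^{-\lambda n}\psi_n$ and $U=U_0$. By (3.7), these series converge uniformly on each set $\{s\le b\}$. We show that $U(v)$ has a limit as $s(v)\to\infty$.

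Let $b_*=\alpha\ln(1/\varrho)$, so that $\psi_0=0$ on $\{s\ge b_*\}$. For $s(v)\ge b\ge b_*$, formula (3.2) reads
$$\psi_n(v)=\mathbb E_v[\psi_{n-\tau_b}(V_{\tau_b});\,\tau_b\le n]-\mathbb E_v\sum_{k<\tau_b\wedge n}\kappa_{n-k-1}(V_k).\tag{3.10}$$
Sum over $n$. By (3.8) and Lemma 2.3(1), uniformly in $\lambda$ and $v$,
$$U_\lambda(v)=\mathbb E_v\big[e^{-\lambda\tau_b}U_\lambda(V_{\tau_b})\big]+O(e^{-\delta b}).\tag{3.11}$$
Taking $b=b_*$ shows that $U\preceq1$ everywhere.

Let $a=s(v)\to\infty$ and fix $\varepsilon\in(0,1)$. By (3.10) and (2.4),
$$\sum_{n\le\varepsilon a^2}\psi_n(v)\preceq\mathbb P_v(\tau_{b_*}\le\varepsilon a^2)\preceq\varepsilon,$$
while (3.7) gives $\sum_{n\ge a^2/\varepsilon}\psi_n(v)\preceq\sqrt\varepsilon+o(1)$. For the remaining indices we use (3.9) with $n'=n$, noting that the sum of $1/n$ over these indices stays bounded. It follows that $U(v)-U(v')\to0$ when $s(v)\to\infty$ and $s(v')-s(v)$ stays bounded, uniformly in the directions.

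Choose points $v_b$ with $s(v_b)=b$. By (3.11) and Lemma 2.3(2), we now get
$$\sup_{s(v)\ge b}|U(v)-U(v_b)|\longrightarrow0\qquad(b\to\infty).$$
So $U(v)$ converges to a constant $U_\infty$ as $s(v)\to\infty$. We set $C(f)=U_\infty/(\sigma\sqrt{2\pi})$. Note that $C(f)\preceq1$.

**Third step: the diffusive profile.** Fix $\lambda>0$ and $b\ge b_*$, and let $a=s(v)\to\infty$. Define $\theta>0$ by $\Lambda(\alpha+\alpha\theta)=\lambda/a^2$, so that $a\theta\to\sqrt{2\lambda}/\sigma$. Stopped at $\tau_b$, the martingale (2.2) is dominated by a constant times $e^{-\theta S_{\tau_b}}$, which is integrable by Lemma 2.3(2). Since $r_\theta\to1$ uniformly, optional stopping and the same lemma give
$$\mathbb E_ve^{-\lambda\tau_b/a^2}\longrightarrow e^{-\sqrt{2\lambda}/\sigma}.$$
Also $U_{\lambda/a^2}\to U$ uniformly on $\{s\le b\}$, and $\sup_{s(v)\ge b}\mathbb E_v|U(V_{\tau_b})-U_\infty|\to0$ as $b\to\infty$. Letting $a$, then $b$, tend to infinity in (3.11), we obtain
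$$U_{\lambda/a^2}(v)\longrightarrow U_\infty e^{-\sqrt{2\lambda}/\sigma}.$$
By the continuity theorem for Laplace transforms, the measures $\sum_n\psi_n(v)\delta_{n/a^2}$ converge vaguely to
$$C(f)\,t^{-3/2}e^{-1/(2\sigma^2t)}\,dt.$$
Suppose that $a/\sqrt n$ tends to a positive finite limit. By (3.9), the average of $n\psi_{n'}(v)$ over $n\le n'\le(1+\eta)n$ is close to $n\psi_n(v)$ when $\eta$ is small. Hence
$$\psi_n(v)=C(f)\,\frac{s(v)}{n^{3/2}}\,e^{-s(v)^2/(2\sigma^2n)}+o(1/n),\tag{3.12}$$
uniformly when $s(v)/\sqrt n$ stays in a compact subset of $(0,\infty)$.

**Fourth step: return to the front.** Fix $v$ with $z=s(v)\ge0$, fix $\xi\in(0,1/2)$, and put $b=\xi\sqrt n$. Start the chain at $R_nv$, so that $S_0+\ell_n=z$. Let $\zeta$ be the exit time of $S+\ell_n$ from $[0,b]$. We apply (3.2) at time $\min(\zeta,\lfloor\xi n\rfloor)$. All the indices $j$ involved satisfy $(1-\xi)n\le j\le n$, so that $\ell_j=\ell_n+O(1)$. For large $n$, there are four contributions.

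- The sum of the terms $\kappa$ is $O(n^{-3/2})$, by the second bound in (3.8) and Lemma 2.3(1).
- Exit through the lower end contributes $O(n^{-3/2})$, by (3.3).
- The event $\{\zeta>\xi n\}$ has probability $O(\xi(1+z)/b)$, by Lemma 2.3(3). By (3.7), it contributes $O(\xi(1+z)n^{-3/2})$.
- Exit through the upper end by time $\xi n$ has probability $\big(z+O(1+\xi z)\big)/b$. An overshoot larger than $n^{1/4}$ is negligible, by Lemma 2.3(2). Otherwise (3.12) gives $\psi_{n-\zeta}(V_\zeta)=\big(C(f)+O(\xi)+o(1)\big)\,b\,n^{-3/2}$.

Adding them, we find
$$\limsup_{n\to\infty}\big|(n+1)^{3/2}\psi_n(R_nv)-C(f)z\big|\preceq1+\xi z.$$
Let $\xi\to0$ and multiply by $h(v)$. This is the stated estimate.

**Last step: positivity.** Assume $\mathbf m\{f>0\}>0$. By (2.5), for each $v$ we have $P^n\psi_0(v)>0$ for large $n$, and then $\psi_n(v)>0$. Thus the continuous function $U$ is positive everywhere.

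Since $1-e^{-Y}\ge Y/(1+Y)$ and $Y\le KW|v|^\alpha$ for a constant $K$, we have $\psi_{n+1}\ge\widetilde P\psi_n$, where
$$\widetilde P\varphi(v)=\frac1{h(v)}\,\mathbb E\,\frac{\sum_i(h\varphi)(g_iv)}{1+KW|v|^\alpha}.$$
Therefore $U\ge\widetilde PU$. The kernel $\widetilde P\le P$ describes the chain $(V_n)$ with killing, and the probability of being killed from $v$ is
$$1-\widetilde P1(v)\preceq|v|^{\alpha\delta}\,\mathbb EW^{1+\delta}\preceq e^{-\delta s(v)}.$$
By Lemma 2.3(1), we can fix $b$ such that, from any $v$ with $s(v)\ge b$, killing occurs by time $\tau_b$ with probability at most $1/4$. By Lemma 2.3(2), we can fix $b'<b$ with $\mathbb P_v(S_{\tau_b}<b')\le1/4$. Optional stopping gives $U(v)\ge\frac12\min_{\{b'\le s\le b\}}U>0$. Hence $U_\infty>0$. $\square$

Proposition 3.3 shows that
$$C(f)=\lim_{v\to0}\ \limsup_{n\to\infty}\ T^nf(R_nv)/H(v).$$
Consequently $C$ is non decreasing and $C(f(t\,\cdot))=t^\alpha C(f)$. Applying (3.6) to $vy^{\mathsf T}$ and $vy'^{\mathsf T}$ shows that $y\mapsto C(F_y)$ is continuous for every test function $F$ on $\mathcal M$.

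### 3.4 Proof of Theorems 1.1 and 1.2

By Proposition 3.1, for each $t>0$ we have $\mathbb P(\max_{|u|=n}\|G_u\|\ge t)=O(n^{-3/2}\ln n)$. The Borel–Cantelli lemma gives
$$\max_{|u|=n}\|G_u\|\longrightarrow0\quad\text{a.s.}\tag{3.13}$$

For a test function $F$ on $\mathcal M$, let $\Phi^+(g)$ and $\Phi^-(g)$ be the upper and lower limits of $T^nF(R_ng)$. By (3.6), they do not change if $R_n$ is replaced by $R_{n+1}$. Fatou's lemma then gives $\Phi^+\le T\Phi^+$ and $\Phi^-\ge T\Phi^-$. Put
$$\Pi_k^\pm=\prod_{|u|=k}(1-\Phi^\pm(G_u)).$$
Then $\Pi^+$ is a bounded supermartingale and $\Pi^-$ is a bounded submartingale. Both converge almost surely, and
$$\mathbb E\Pi_\infty^+\le1-\Phi^+(\mathrm{Id})\le1-\Phi^-(\mathrm{Id})\le\mathbb E\Pi_\infty^-.\tag{3.14}$$
It remains to identify the two limits.

#### 3.4.1 The action on a vector

Take $F(g)=f(gv)$, where $f$ is a test function with $\mathbf m\{f>0\}>0$. By Proposition 3.3 and (3.13), almost surely
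$$-\ln\Pi_k^\pm=(C(f)+o(1))\,D_k(v).$$
Since $C(f)>0$, the sequence $D_k(v)$ converges to some $D(v)\in[0,\infty]$, and $\Pi^\pm_\infty=e^{-C(f)D(v)}$. By (3.14),
$$\lim_{n\to\infty}T^nf(R_nv)=1-\mathbb Ee^{-C(f)D(v)}.\tag{3.15}$$
Apply this to $\varepsilon f$. Proposition 3.1 gives $\mathbb P(D(v)=\infty)=O(\sqrt\varepsilon)$, so $D(v)$ is almost surely finite.

Next apply (3.15) to $f(t\,\cdot/|v|)$, where $t>0$ is small and fixed. By Proposition 3.3, the left side is at least a constant $c_1>0$ independent of $v$. Hence $\mathbb P(D(v)=0)\le1-c_1$ for all $v\ne0$. By the branching property,
$$D(v)=\sum_{|u|=k}D^{(u)}(G_uv),$$
where $D^{(u)}$ is built from the descendants of $u$. Given the first $k$ generations, the probability that $D(v)=0$ is thus at most $(1-c_1)^{\#\{|u|=k\}}$. The population tends to infinity on survival, so $D(v)>0$ almost surely on that event.

#### 3.4.2 The matrices

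Let $F$ be any test function on $\mathcal M$. Let $0<\|g\|\le1$, and let $y\in\mathbb X$ satisfy $|gy|=\|g\|$. Then $\|g-gyy^{\mathsf T}\|=\varsigma(g)$ and $T^nF(R_ngyy^{\mathsf T})=T^nF_y(R_ngy)$. All the $F_y$ vanish on the same ball. By Proposition 3.3 and (3.6),
$$|\Phi^\pm(g)-C(F_y)H(gy)|\le K\|g\|^\alpha+\varepsilon\,\omega(\|g\|)+K_\varepsilon\,\omega(\varsigma(g)).$$

We sum this inequality over $g=G_u$, $|u|=k$. Let $(e_i)$ be the canonical basis. By (3.13), for large $k$,
$$\sum_{|u|=k}\omega(\|G_u\|)\preceq\sum_{i=1}^dD_k(e_i),$$
and the right side is almost surely bounded. By (3.13) again, it follows that $\sum_{|u|=k}\|G_u\|^\alpha\to0$. Lemma 2.2(2) gives $\sum_{|u|=k}\omega(\varsigma(G_u))\to0$. As $\varepsilon$ is arbitrary,
$$-\ln\Pi_k^\pm=\int C(F_y)\,\mathcal D_k(dy)+o(1)\quad\text{a.s.}\tag{3.16}$$
For large $k$ the measures $\mathcal D_k$ are positive, with bounded mass. The integrals in (3.16) therefore converge almost surely to finite limits.

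Let $\varphi$ be a positive continuous function on $\mathbb X$, extended to $\mathcal C$ with homogeneity of degree one. Put $f_0(t)=\min(1,(t-1)^+)$ and
$$F(g)=f_0\Big(\big(\textstyle\sum_i\varphi(g^{\mathsf T}e_i)^2\big)^{1/2}\Big).$$
Then $F_y(v)=f_0(\varphi(y)|v|)$, so $C(F_y)$ is a fixed positive multiple of $\varphi(y)^\alpha$. Using a countable dense family of such $\varphi$, we conclude that $\mathcal D_k$ converges weakly, almost surely, to a finite measure $\mathcal D$.

Formula (1.1) now follows from (3.14) and (3.16). For $F(g)=f(gv)$ we have $C(F_y)=|\langle y,v\rangle|^\alpha C(f)$. Comparing the two expressions of $\Pi_\infty^\pm$ gives $D(v)=\int|\langle y,v\rangle|^\alpha\mathcal D(dy)$. This proves part 1 of Theorem 1.1.

Let $J_n$ be the number of particles of generation $n$ with $R_n\|G_u\|\ge\varrho$. By Proposition 3.1,
$$1-\mathbb E(1-\varepsilon)^{J_n}=p_n^\varepsilon(R_n/\varrho)\preceq\sqrt\varepsilon\,\omega(1/\varrho).$$
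Thus $(J_n)$ is tight for every $\varrho>0$, and so are the point processes of Theorem 1.2. Formula (1.1) determines the Laplace functional of any limit point, so they converge in law. If $F$ vanishes on the matrices of rank one, the right side of (1.1) equals $1$. The limit is therefore carried by these matrices, and Theorem 1.2 is proved.

#### 3.4.3 The maxima

Let $N\ge0$ be continuous on $\mathcal M$ and homogeneous of degree one. For $\eta>0$, the function $F^\eta=\min(1,(N-1)^+/\eta)$ is a test function, and
$$F^\eta\le\mathbf 1_{\{N>1\}}\le F^\eta((1+\eta)\,\cdot).$$
By the monotonicity and homogeneity of $C$, the increasing limit $c_N(y)=\lim_{\eta\downarrow0}C(F^\eta_y)$ satisfies
$$C(F^\eta_y)\le c_N(y)\le(1+\eta)^\alpha C(F^\eta_y).$$
In particular $c_N$ is continuous. Apply (1.1) to the two bounding functions, composed with multiplication by $e^{-t}$, and let $\eta\to0$. We obtain
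$$\mathbb P\Big(\max_{|u|=n}\ln N(G_u)\le m_n+t\Big)\longrightarrow\mathbb E\exp\Big(-e^{-\alpha t}\int c_N\,d\mathcal D\Big).$$

Let $\mathbf c$ and $c(w)$ be the constants obtained in the same way from the functions $v'\mapsto|v'|$ and $v'\mapsto|\langle w,v'\rangle|$ on $\mathcal C$. They are positive by Proposition 3.3, since Lemma 2.2(1), applied to $e_1w^{\mathsf T}$, gives $\pi\{x:\langle w,x\rangle\ne0\}>0$.

At the matrix $v'y^{\mathsf T}$, the four functions $N$ of Theorem 1.1 take the values
$$|v'|\,|\langle y,v\rangle|,\qquad|\langle w,v'\rangle|\,|\langle y,v\rangle|,\qquad|v'|,\qquad|\langle y,v'\rangle|.$$
Hence $c_N(y)$ equals $\mathbf c\,|\langle y,v\rangle|^\alpha$, $c(w)|\langle y,v\rangle|^\alpha$, $\mathbf c$ and $c(y)$ respectively. This gives the four variables $Z_N$. They are finite, and positive on survival, by part 1. $\square$
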